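\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{graphicx}
\usepackage{tikz-cd}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\Rset}{\mathbb{R}}
\newcommand{\wayup}{\mathord{\rotatebox[origin=c]{90}{$\twoheadrightarrow$}}}
\newcommand{\waydown}{\mathord{\rotatebox[origin=c]{270}{$\twoheadrightarrow$}}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\posetC}{\mathbf{P}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Eph}{\mathbf{Eph}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ker}{Ker}
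\DeclareMathOperator{\ImF}{Im}

\begin{document}

\title{Ephemeral Modules and Scott Sheaves via Germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Harsu and Hyry proved that, over a continuous poset, persistence modules modulo ephemeral modules are equivalent to Scott sheaves and to both kinds of semi-continuous modules.
We give a short and elementary proof of their full theorem, based on the observation that every order-compatible family of germs of a Scott sheaf is a section.
The same argument yields their isometry theorem without the assumption that the translations are invertible.
\end{abstract}


\section{Introduction}

In topological data analysis, the homology of a filtered space is recorded in a \emph{persistence module}, a diagram of modules indexed by a poset.
Features that die immediately after their birth cannot be seen in noisy data, and it is natural to factor out the \emph{ephemeral} modules, which have no other features.
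Over $\Rset$, the resulting quotient category was described by Chazal, Crawley-Boevey and de Silva \cite{CCS}.
Over $\Rset^n$, Berkouk and Petit \cite{BP} identified it with the category of $\gamma$-sheaves.

Harsu and Hyry \cite{HH} extended these results to an arbitrary continuous poset $P$.
By their main theorem \cite[Theorem 4.17]{HH}, the quotient is equivalent to the category $\Sh(P^{\sigma})$ of sheaves on the Scott topology, and to the categories of upper and of lower semi-continuous modules.
The theorem also says that the ephemeral modules form a bilocalizing subcategory, whose two perpendicular categories consist of the two kinds of semi-continuous modules.
Our purpose is to give a simpler proof of all these statements.

The proof in \cite{HH} is the only one we know in this generality, and the recent articles \cite{BGS, HH2} refer to it.
Like the proof in \cite{BP}, it rests on an adjoint triple.
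Persistence modules are first identified with sheaves on the Alexandrov topology, which provides direct and inverse image functors
\[
  j_* \colon \Fun(\posetC, \Mod) \to \Sh(P^{\sigma})
  \quad \text{and} \quad
  j^* \colon \Sh(P^{\sigma}) \to \Fun(\posetC, \Mod).
\]
A third functor $j^!$ is then introduced.
Its sections are computed by means of sheaves on a basis, and it is shown to be right adjoint to $j_*$.
From this adjunction one gets the exactness of $j_*$ and, by Yoneda's lemma, the formula $j_*j^* \cong \id$.
After the kernel of $j_*$ and the essential images of its adjoints have been determined, the conclusion is drawn from a general recognition theorem for quotient categories, quoted as \cite[Theorem 4.16]{HH}.

We start instead from the formula $j_*j^* \cong \id$, which has a direct explanation.
A family of germs that is compatible with the order is determined on the up-set of a point $x$ by its single germ at $x$.
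In a continuous poset these up-sets form neighbourhood bases, so the family is locally a section (Lemma \ref{Lem:Germs}).
The exactness of $j_*$ is then read off from stalks.
What remains is handled by one tautological diagram (Lemma \ref{Lem:Diagram}), which treats upper and lower semi-continuity symmetrically.
Thus the proof of Theorem \ref{Thm:Main} needs no functor $j^!$, no Alexandrov sheaves, no sheaves on a basis and no recognition theorem.
Besides the definitions, it uses only the construction of the quotient category, the exactness of directed colimits of modules, and the fact that equality of sections and exactness of sheaves can be tested on stalks.
In Theorem \ref{Thm:Isom}, we also recover the isometry theorem \cite[Theorem 5.13]{HH} with one hypothesis fewer.

Our contribution is this route rather than the intermediate statements.
Lemmas \ref{Lem:Germs} and \ref{Lem:Stalks} and Proposition \ref{Prop:Weak} i) appear in \cite[Proposition 3.4, Lemma 3.8 and Theorem 4.6]{HH}.
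We prove them all, and our computations of the stalks and of the kernel of $j_*$ are condensed forms of those given there.
Weak isomorphisms, and the idea of inverting them by maps that strictly raise the index, come from \cite{CCS}.
Bauer, Gusel and Scoccola \cite{BGS} develop that idea over $\Rset^n$, without sheaves.
The formal steps in Section \ref{Sec:Quotient} are standard in the theory of localization and of well-pointed endofunctors \cite{Gabriel, GL, Kelly}.
Finally, related descriptions of sheaves as functors preserving filtered colimits are known in topos theory (see \cite{JJ} and \cite[Theorem B.27]{SS}).


\section{Preliminaries on Continuous Posets}

Our terminology follows \cite{Gierz, HH}.
In a poset $P$, we write $x \ll p$ if every directed set having a supremum $\ge p$ contains an element $\ge x$.
Directed sets are understood to be non-empty.
Clearly $x \ll p$ implies $x \le p$, and $x' \le x \ll p \le p'$ implies $x' \ll p'$.
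Put
\[
  U_p = \{ x \mid x \ge p \}, \qquad
  \wayup p = \{ x \mid x \gg p \}, \qquad
  \waydown p = \{ x \mid x \ll p \}.
\]
The poset is \emph{continuous} if each $\waydown p$ is directed and has supremum $p$.
An up-set is \emph{Scott-open} if it meets every directed set whose supremum it contains.
These sets are the open sets of a topological space $P^{\sigma}$.
Neighbourhoods will always be taken in $P^{\sigma}$, and they need not be open.

We need just one classical fact from domain theory (cf.\ \cite[Proposition II-1.10]{Gierz}).

\begin{lemma}\label{Lem:Nbhd}
In a continuous poset $P$,
\begin{enumerate}[ i)]
  \item every set $\wayup x$ is Scott-open;
  \item if $U$ is Scott-open and $p \in U$, then $x \ll p$ for some $x \in U$.
\end{enumerate}
In particular, the sets $U_x$ with $x \ll p$ form a neighbourhood basis at $p$.
\end{lemma}

\begin{proof}
i) Suppose that $D$ is directed and $x \ll \sup D$.
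The set $\bigcup_{d \in D} \waydown d$ is directed and has the same upper bounds as $D$.
Hence $x \le y \ll d$ for some $y \in P$ and $d \in D$, so that $d \in \wayup x$.

ii) The directed set $\waydown p$ has its supremum in $U$, and therefore meets $U$.

The last claim follows, since $p \in \wayup x \subseteq U_x$ for $x \ll p$, and $U_x \subseteq U$ for $x \in U$.
\end{proof}


\section{Persistence Modules and Germs}

\subsection{Semi-continuity}

Fix a commutative unital ring $k$, and write $\Mod$ for the category of $k$-modules.
Viewing $P$ as a category $\posetC$, we have the abelian category $\Fun(\posetC, \Mod)$ of \emph{persistence modules}, in which exactness is pointwise.
For a persistence module $M$ and an up-set $U$, the \emph{compatible families} on $U$ form the $k$-module
\[
  M(U) = \varprojlim_{x \in U} M_x
  = \bigl\{ (m_x)_{x \in U} \bigm| M(x \le y)(m_x) = m_y \text{ for all } x \le y \text{ in } U \bigr\}.
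\]
Evaluation at $x$ identifies $M(U_x)$ with $M_x$, and the restriction $M(U_x) \to M(U_y)$ with $M(x \le y)$.

The formulas
\[
  \overline{M}_p = \varinjlim_{x \ll p} M_x
  \quad \text{and} \quad
  \underline{M}_p = \varprojlim_{x \gg p} M_x = M(\wayup p)
\]
define two endofunctors of $\Fun(\posetC, \Mod)$.
The maps $M(x \le y)$ induce natural morphisms
\[
  \xi_M \colon \overline{M} \to M \quad \text{and} \quad \eta_M \colon M \to \underline{M}.
\]
One calls $M$ \emph{lower semi-continuous} if $\xi_M$ is invertible, and \emph{upper semi-continuous} if $\eta_M$ is invertible.
The corresponding full subcategories are $\Fun_c(\posetC, \Mod)$ and $\Fun^c(\posetC, \Mod)$.

\begin{lemma}\label{Lem:Diagram}
For a persistence module $M$ and elements $p \ll q$, the diagram
\begin{equation}\label{eq:Diagram}
\begin{tikzcd}
  \overline{M}_p \arrow[r, "\xi_M"] \arrow[d] &
  M_p \arrow[r, "\eta_M"] \arrow[d] \arrow[dl] &
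  \underline{M}_p \arrow[d] \arrow[dl] \\
  \overline{M}_q \arrow[r, "\xi_M"'] &
  M_q \arrow[r, "\eta_M"'] &
  \underline{M}_q
\end{tikzcd}
\end{equation}
commutes, where the diagonals are the canonical maps into the colimit and out of the limit.
Consequently,
\begin{equation}\label{eq:Pointed}
  \overline{\xi_M} = \xi_{\overline{M}}
  \quad \text{and} \quad
  \underline{\eta_M} = \eta_{\underline{M}}.
\end{equation}
\end{lemma}

\begin{proof}
The two middle triangles are the definitions of $\xi_M$ and $\eta_M$.
The leftmost triangle says that, for $x \ll p$, an element of $M_x$ and its image in $M_p$ have the same class in $\overline{M}_q$.
The rightmost one says that a compatible family $m$ on $\wayup p$ satisfies $m_y = M(q \le y)(m_q)$ for $y \gg q$.

A map $\underline{M}_p \to \varprojlim_{q \gg p} \underline{M}_q$ is determined by its components.
Those of $\underline{\eta_M}$ and $\eta_{\underline{M}}$ are the two paths in the rightmost triangle, so they agree.
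Likewise, the components of $\overline{\xi_M}$ and $\xi_{\overline{M}}$, as maps $\varinjlim_{p \ll q} \overline{M}_p \to \overline{M}_q$, are the two paths in the leftmost triangle.
\end{proof}

\subsection{The Functors $j_*$ and $j^*$}

A \emph{Scott sheaf} is a sheaf of $k$-modules on $P^{\sigma}$.
For a persistence module $M$ and a Scott-open set $U$, put
\[
  (j_*M)(U) = M(U).
\]
This is a Scott sheaf.
Indeed, families that agree on the overlaps of an open cover patch together uniquely.
The result is compatible, because a member of the cover containing $x$ contains every $y \ge x$.

Conversely, the stalks of a Scott sheaf $\mathcal{F}$ form a persistence module
\[
  (j^*\mathcal{F})_p = \mathcal{F}_p.
\]
For $p \le q$, a section $s$ defined near $p$ is also defined near $q$, and the map $\mathcal{F}_p \to \mathcal{F}_q$ sends the germ $s_p$ to the germ $s_q$.
These two functors agree with the direct and inverse image functors of \cite{HH}, but only the above formulas will be used.

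The next lemma is the key step.

\begin{lemma}\label{Lem:Germs}
If $P$ is a continuous poset, then the natural morphism
\[
  \theta_{\mathcal{F}} \colon \mathcal{F} \to j_*j^*\mathcal{F}, \qquad s \mapsto (s_x)_x,
\]
is an isomorphism for every Scott sheaf $\mathcal{F}$.
\end{lemma}

\begin{proof}
A section is determined by its germs, which gives injectivity.
Take a compatible family of germs $(m_x)_{x \in U}$ on a Scott-open set $U$, and a point $p \in U$.
Choose $x \in U$ with $x \ll p$, and a section $t$ near $x$ with $t_x = m_x$.
For every $y \ge x$ we have $t_y = m_y$, since both are the image of $m_x$ in $\mathcal{F}_y$.
So the family consists of the germs of $t$ on the open neighbourhood $\wayup x \subseteq U$ of $p$.
As $p$ varies, these local sections have the same germs on overlaps.
They therefore glue to a section over $U$ with the prescribed germs.
\end{proof}

\begin{lemma}\label{Lem:Stalks}
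If $P$ is a continuous poset, then $j^*j_*M \cong \overline{M}$ naturally in $M$.
Under this isomorphism, $\xi_M$ sends the germ at $p$ of a compatible family $m$ to $m_p$.
\end{lemma}

\begin{proof}
The up-sets that are neighbourhoods of $p$ form a directed set $\mathcal{N}_p$ under reverse inclusion.
Its open members are cofinal, and by Lemma \ref{Lem:Nbhd} so are the sets $U_x$ with $x \ll p$.
Hence
\[
  (j_*M)_p \cong \varinjlim_{U \in \mathcal{N}_p} M(U) \cong \varinjlim_{x \ll p} M(U_x) = \overline{M}_p.
\]
This is natural in $M$.
It is natural in $p$ too, since for $p \le q$ the inclusion $\mathcal{N}_p \subseteq \mathcal{N}_q$ respects both cofinal subsets.
Finally, evaluation at $p$ on $M(U_x) = M_x$ is the map $M(x \le p)$.
\end{proof}


\section{Ephemeral Modules and the Quotient Category}\label{Sec:Quotient}

\subsection{Weak Isomorphisms}

The \emph{ephemeral} modules are those for which $M(p \le q)$ vanishes whenever $p \ll q$.
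They form a full subcategory $\Eph$.
As in \cite{CCS}, a \emph{weak isomorphism} is a morphism with ephemeral kernel and cokernel.

\begin{proposition}\label{Prop:Weak}
If $P$ is a continuous poset, then
\begin{enumerate}[ i)]
  \item $j_*$ is exact and $\Ker j_* = \Eph$, so that $\Eph$ is a Serre subcategory;
  \item $\overline{(-)}$ and $\underline{(-)}$ vanish on $\Eph$ and take weak isomorphisms to isomorphisms;
  \item $\xi_M$ and $\eta_M$ are weak isomorphisms for every persistence module $M$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) By Lemma \ref{Lem:Stalks}, each functor $M \mapsto (j_*M)_p$ is a directed colimit, hence exact.
Thus $j_*$ is exact.
If $j_*M = 0$, then $\overline{M} = 0$, and $M$ is ephemeral by \eqref{eq:Diagram}.
Conversely, suppose that $M$ is ephemeral, $U$ is Scott-open and $m \in M(U)$.
Given $p \in U$, choose $x \in U$ with $x \ll p$.
Then $m_p = M(x \le p)(m_x) = 0$.

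ii) By i), the functor $j_*$ has both properties.
The two functors factor through it, since $\overline{M} \cong j^*j_*M$ and $\underline{M}_p = (j_*M)(\wayup p)$.

iii) Write $w \colon X \to Y$ for either morphism.
For $p \ll q$, diagram \eqref{eq:Diagram} provides a map $d \colon Y_p \to X_q$ with $X(p \le q) = d w_p$ and $Y(p \le q) = w_q d$.
So $X(p \le q)$ kills $\Ker w_p$, and $Y(p \le q)$ lands in $\ImF w_q$.
\end{proof}

\subsection{The Equivalence Theorem}

We recall the construction of the quotient of an abelian category $\mathcal{A}$ by a Serre subcategory $\mathcal{C}$ \cite[III.1]{Gabriel}.
The abelian category $\mathcal{A}/\mathcal{C}$ has the same objects as $\mathcal{A}$, and the quotient functor $Q \colon \mathcal{A} \to \mathcal{A}/\mathcal{C}$ is exact with kernel $\mathcal{C}$.
Every morphism of $\mathcal{A}/\mathcal{C}$ is a composite of morphisms $Qf$ and inverses of such morphisms.
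Every exact functor vanishing on $\mathcal{C}$ factors through $Q$.

The subcategory $\mathcal{C}$ is \emph{bilocalizing} if $Q$ has both a left and a right adjoint.
The \emph{perpendicular category} $\mathcal{C}^{\perp}$ consists of the objects $N$ with $\Hom(E,N) = 0 = \Ext^1(E,N)$ for all $E \in \mathcal{C}$, and ${}^{\perp}\mathcal{C}$ is defined dually.
The vanishing of $\Ext^1(E,N)$ means that every exact sequence $0 \to N \to X \to E \to 0$ splits.

\begin{theorem}[{Harsu--Hyry \cite[Theorem 4.17]{HH}}]\label{Thm:Main}
For every continuous poset $P$, there are equivalences of categories
\[
  \Fun(\posetC, \Mod)/\Eph \;\simeq\; \Sh(P^{\sigma}) \;\simeq\; \Fun_c(\posetC, \Mod) \;\simeq\; \Fun^c(\posetC, \Mod).
\]
Furthermore,
\begin{enumerate}[ a)]
  \item the Serre subcategory $\Eph$ is bilocalizing;
  \item $\Fun^c(\posetC, \Mod) = \Eph^{\perp}$;
  \item $\Fun_c(\posetC, \Mod) = {}^{\perp}\Eph$.
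\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{Prop:Weak} throughout, and identify $j^*j_*M$ with $\overline{M}$.

Factor $j_*$ as $HQ$.
Then $\theta$ is an isomorphism $\id \to H(Qj^*)$, and the morphisms $Q\xi_M$ are isomorphisms $(Qj^*)H(QM) \to QM$.
The latter are natural with respect to the morphisms $Qf$ and their inverses, hence with respect to all morphisms of the quotient.
So $H$ and $Qj^*$ give the first equivalence.

By Lemma \ref{Lem:Stalks}, the composite $\xi_{j^*\mathcal{F}} \circ j^*\theta_{\mathcal{F}}$ sends each germ $s_p$ to itself.
Since $\theta_{\mathcal{F}}$ is invertible, $j^*\mathcal{F}$ is lower semi-continuous.
Now $\theta$ and $\xi$ show that $j^*$ and $j_*$ give the second equivalence.

By \eqref{eq:Pointed}, the morphisms $\xi_{\overline{M}}$ and $\eta_{\underline{M}}$ are always invertible, so $\overline{M}$ is lower and $\underline{M}$ is upper semi-continuous.
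Moreover, $\underline{\xi_M}$ and $\overline{\eta_M}$ are natural isomorphisms
\begin{equation}\label{eq:Mixed}
  \underline{(\overline{M})} \cong \underline{M}
  \quad \text{and} \quad
  \overline{M} \cong \overline{(\underline{M})}.
\end{equation}
Hence $\underline{(-)}$ and $\overline{(-)}$ give the third equivalence.

a) Under these equivalences, $Q$ becomes the functor $\overline{(-)}$ with values in $\Fun_c(\posetC, \Mod)$ and, by \eqref{eq:Mixed}, the functor $\underline{(-)}$ with values in $\Fun^c(\posetC, \Mod)$.
If $N$ is upper semi-continuous, then
\[
  \Hom(\underline{M}, N) \to \Hom(M, N), \qquad g \mapsto g \eta_M,
\]
has the inverse $f \mapsto \eta_N^{-1} \underline{f}$, because
$\underline{f}\, \eta_M = \eta_N f$ and $\underline{g \eta_M} = \underline{g}\, \eta_{\underline{M}} = \eta_N g$.
So the inclusion is right adjoint to $\underline{(-)}$.
Dually, for lower semi-continuous $N$, the map $g \mapsto \xi_M g$ from $\Hom(N, \overline{M})$ to $\Hom(N, M)$ has the inverse $f \mapsto \overline{f}\, \xi_N^{-1}$.
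So the inclusion is left adjoint to $\overline{(-)}$.
Thus $Q$ has both adjoints.

b) Suppose that $\eta_N$ is invertible and $E$ is ephemeral.
Every $f \colon E \to N$ vanishes, as $\eta_N f = \underline{f}\, \eta_E$ and $\underline{E} = 0$.
In an exact sequence $0 \to N \xrightarrow{w} X \to E \to 0$, the morphism $w$ is a weak isomorphism, and $\eta_N^{-1} (\underline{w})^{-1} \eta_X$ is a retraction of it.
Hence $N \in \Eph^{\perp}$.

Conversely, take $N \in \Eph^{\perp}$.
The kernel of $\eta_N$ is an ephemeral submodule of $N$, so it is zero.
The cokernel is ephemeral too, so $\eta_N$ has a retraction $r$.
This is a two-sided inverse, since \eqref{eq:Pointed} gives
\[
  \eta_N r = \underline{r}\, \eta_{\underline{N}} = \underline{r \eta_N} = \id.
\]

c) We reverse the arrows in b).
Suppose that $\xi_N$ is invertible and $E$ is ephemeral.
Every $f \colon N \to E$ vanishes, as $f \xi_N = \xi_E \overline{f} = 0$.
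An epimorphism $w \colon X \to N$ with kernel $E$ has the section $\xi_X (\overline{w})^{-1} \xi_N^{-1}$.
Conversely, if $N \in {}^{\perp}\Eph$, then the weak isomorphism $\xi_N$ is an epimorphism and has a section $s$.
Then $s \xi_N = \xi_{\overline{N}}\, \overline{s} = \overline{\xi_N s} = \id$.
\end{proof}


\section{Interleaving Distances}

A \emph{translation} is an order-preserving map $T \colon P \to P$ with $\id \le T$.
It gives a natural morphism $\iota_M \colon M \to MT$ with components $M(p \le T(p))$.
Fix translations $T_{\varepsilon}$, $\varepsilon \ge 0$, which are continuous on $P^{\sigma}$ and \emph{superlinear}, meaning that $T_{\varepsilon} T_{\delta} \le T_{\varepsilon + \delta}$.
Writing $T = T_{\varepsilon}$, an \emph{$\varepsilon$-interleaving} of $M$ and $N$ is a pair of morphisms $f \colon M \to NT$ and $g \colon N \to MT$ with
\[
  (gT) f = (\iota_M T)\, \iota_M \quad \text{and} \quad (fT) g = (\iota_N T)\, \iota_N.
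\]
The infimum of the $\varepsilon$ admitting such a pair is an extended pseudometric $d_a(M,N)$ \cite{BSS}.
The distance $d_{\sigma}$ of Scott sheaves \cite[Definition 5.6]{HH} is defined in the same way from the inverse image $T^*\mathcal{F}$ and the natural morphism $\mathcal{F} \to T^*\mathcal{F}$, which on stalks is $\mathcal{F}_p \to \mathcal{F}_{T(p)}$.
To state the result in full, we also need the notation $(j^!\mathcal{F})_p = \mathcal{F}(\wayup p)$.

\begin{theorem}\label{Thm:Isom}
Suppose that $P$ is a continuous poset and that $p \ll T_{\varepsilon}(p)$ for all $p \in P$ and $\varepsilon > 0$.
Then
\begin{enumerate}[ i)]
  \item $d_{\sigma}(\mathcal{F}, \mathcal{G}) = d_a(j^*\mathcal{F}, j^*\mathcal{G}) = d_a(j^!\mathcal{F}, j^!\mathcal{G})$ for all Scott sheaves $\mathcal{F}$ and $\mathcal{G}$;
  \item $d_a(M,N) = d_a(\underline{M}, \underline{N}) = d_a(\overline{M}, \overline{N}) = d_{\sigma}(j_*M, j_*N)$ for all persistence modules $M$ and $N$.
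\end{enumerate}
\end{theorem}

\begin{proof}
The stalk formula $(T^*\mathcal{F})_p = \mathcal{F}_{T(p)}$ identifies $j^*T^*\mathcal{F}$ naturally with $(j^*\mathcal{F})T$, and $j^*(\mathcal{F} \to T^*\mathcal{F})$ with $\iota_{j^*\mathcal{F}}$.
By the second equivalence of Theorem \ref{Thm:Main}, the functor $j^*$ is fully faithful.
It therefore induces a bijection on $\varepsilon$-interleavings, which proves the first equality of i).

Next take $T = T_{\varepsilon}$ with $\varepsilon > 0$, and write $w \colon X \to Y$ for $\xi_M$ or $\eta_M$.
The diagonals of \eqref{eq:Diagram} for $q = T(p)$ form a morphism $g \colon Y \to XT$ with $gw = \iota_X$ and $(wT)g = \iota_Y$.
As $(gT)\iota_Y = (\iota_X T)g$ by naturality, the pair $(\iota_Y w, g)$ is an $\varepsilon$-interleaving.
Hence $d_a(\overline{M}, M) = 0 = d_a(M, \underline{M})$.
The remaining equalities now follow from the triangle inequality, since $j^!\mathcal{F} \cong \underline{j^*\mathcal{F}}$ by Lemma \ref{Lem:Germs} and $j^*j_*M \cong \overline{M}$ by Lemma \ref{Lem:Stalks}.
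\end{proof}

\begin{remark}
In \cite[Theorem 5.13]{HH}, each $T_{\varepsilon}$ is also required to be an order-isomorphism, so that it commutes with $j_*$ and $j^!$.
Above, only $j^*$ has to commute with translations, and this is automatic.
Theorem \ref{Thm:Isom} thus covers, for instance, the non-surjective shifts $x \mapsto x + (\varepsilon, \dots, \varepsilon)$ of the orthant $\Rset^n_{\ge 0}$.
\end{remark}


\end{document}
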